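# A greedy proof of the Seuret–Wang recurrence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seuret and Wang computed the Hausdorff dimension of the set of points of a countable conformal iterated function system that return to themselves at a rate given by a Birkhoff sum. We give a short, self-contained proof. For the lower bound, we take an arbitrary small family of balls and greedily choose the digits of one recurrent point that avoids them. The proof also removes the original hypothesis on points with several codings.

## 1. The theorem

Let $X=[0,1]^d$ and $U=(0,1)^d$, and let $\Lambda$ be a finite or countable alphabet with at least two letters. Given maps $\phi_i:X\to X$ $(i\in\Lambda)$ and a word $w=w_1\dots w_n$, write $|w|=n$ and $\phi_w=\phi_{w_1}\circ\dots\circ\phi_{w_n}$. The empty word gives the identity. As in [MU, SW], the maps form a *conformal iterated function system* (IFS) if:

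* **(C1)** There is $\rho\in(0,1)$ such that every $\phi_i$ is $\rho$-Lipschitz on $X$.
* **(C2)** The sets $\phi_i(U)$ are pairwise disjoint subsets of $U$.
* **(C3)** There is an open connected set $V\supset X$ such that every $\phi_i$ extends to a $C^1$ conformal diffeomorphism of $V$ into $V$. There is $K\ge1$ such that $|\phi_w'(x)|\le K|\phi_w'(y)|$ for all words $w$ and all $x,y\in V$.

The cone condition of [MU, SW] is automatic for the cube.

A sequence $\omega\in\Lambda^{\mathbb N}$ is a *coding* of the unique point $\pi(\omega)$ of $\bigcap_n\phi_{\omega_1\dots\omega_n}(X)$. Let $J=\pi(\Lambda^{\mathbb N})$, and let $J^*$ be the set of points with exactly one coding. The shift induces a map $T:J^*\to J^*$.

For $f:J\to[0,\infty)$, put $S_nf=\sum_{k=0}^{n-1}f\circ T^k$ and
$$R(f)=\{x\in J^*:\ |T^nx-x|<e^{-S_nf(x)}\text{ for infinitely many }n\}.$$
Let $\operatorname{Var}_n f=\sup\{|f(x)-f(y)|: w\in\Lambda^n,\ x,y\in\phi_w(J)\}$. The function $f$ has *tempered distortion* if $\operatorname{Var}_1f<\infty$ and $\operatorname{Var}_nf\to0$.

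For $w\in\Lambda^n$ and $y\in J$, write $S_wf(y)=\sum_{k=1}^n f(\phi_{w_k\dots w_n}(y))$. If the coding of $x\in J^*$ begins with $w$, then $x=\phi_w(T^nx)$ and $S_nf(x)=S_wf(T^nx)$. The pressure $\mathsf P(T,-s(\log|T'|+f))$ is
$$P(s)=\lim_{n\to\infty}\frac1n\log\sum_{w\in\Lambda^n}\ \sup_{y\in J}\Big(|\phi_w'(y)|\,e^{-S_wf(y)}\Big)^s,$$
where the value $+\infty$ is allowed. Set $s(f)=\inf\{s\ge0:P(s)\le0\}$.

**Theorem.** *For every conformal IFS on $[0,1]^d$ and every $f\ge0$ with tempered distortion,*
$$\dim_{\mathrm H}R(f)=s(f).$$

### Previous results

Seuret and Wang [SW] proved this for positive $f$ under the additional hypothesis
$$s(f)>\dim_{\mathrm H}(J\setminus J^*).\tag{H2}$$
Their work followed that of Hill and Velani [HV] and Urbański [U] on shrinking targets, and of Tan and Wang [TW] on recurrence for $\beta$-transformations. Their lower bound builds a multilevel Cantor set, applying a Besicovitch-type selection lemma at every node. It then defines a measure with exponents depending on the node, and estimates this measure on cylinders and balls.

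Baker and Farmer [BF] proved a zero–full law for the natural measure when the alphabet is finite and the rate depends only on $n$. For rates given by Birkhoff sums, the mass transference principle of [BV] does not directly give the dimension. Wang and Zhang [WZ] developed a dynamical substitute, which does not cover the Gauss map; see [H2025, §1] for both points.

He [H2025] recovered the formula for the Gauss map and for $\beta$-transformations, together with a large intersection property. That proof uses Gibbs measures and a new transference principle, which rests on the Besicovitch covering theorem and on the earlier principle of [H2024]. The survey [HHL] describes the current state of the subject. It also announces a Hausdorff theory of recurrence for subshifts by Chang, Hussain, Li and Simmons, which I have not seen.

### What is new

1. **A simpler lower bound.** One pigeonhole step, repeated, replaces the Cantor subset of $R(f)$, its measure and all the local estimates (Section 5). No transference principle, covering theorem, Gibbs measure or approximation theorem for the pressure is used. Finite and infinite alphabets are treated together.
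2. **Hypothesis (H2) is removed**, by a short density argument (Lemma 2). It is a real restriction. For the four maps $x\mapsto(x+i)/2$, $i\in\{0,1\}^2$, and $f\equiv\tau\log2$, we have $s(f)=2/(1+\tau)$ and $\dim_{\mathrm H}(J\setminus J^*)=1$. So (H2) fails for every $\tau\ge1$.

The distortion estimate and the upper bound are standard, and are proved here for completeness. Forcing a return by repeating a prefix is the idea of [TW, SW]. The greedy step is in the spirit of the Erdős–Selfridge potential method [ES] and Lutz's description of Hausdorff dimension by gales [L]. Lemma 2 combines volume counting, as in [MU], with an extremal choice in the spirit of Schief [S].

## 2. Weights

For a word $w$, define
$$\ell(w)=\inf_{x\ne y\in X}\frac{|\phi_w(x)-\phi_w(y)|}{|x-y|},\qquad F(w)=\sup_{y\in J}S_wf(y),\qquad a(w)=\ell(w)e^{-F(w)}.$$
We have $F\ge0$. Also $F(vw)\le F(v)+F(w)$, because $S_{vw}f(y)=S_vf(\phi_w(y))+S_wf(y)$. Hence
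$$\ell(vw)\ge\ell(v)\ell(w),\qquad a(vw)\ge a(v)a(w),\qquad a(w)\le\ell(w)\le\rho^{|w|}.\tag{1}$$
Put $\varepsilon_n=\operatorname{Var}_1f+\dots+\operatorname{Var}_nf$. By tempered distortion, $\varepsilon_n$ is finite and $\varepsilon_n=o(n)$. Comparing the sums term by term gives
$$F(w)-\varepsilon_n\le S_wf(y)\le F(w)<\infty\qquad(w\in\Lambda^n,\ y\in J).\tag{2}$$

**Lemma 1.** *There is $C\ge1$ such that, for all words $w$ and all $x,y\in X$,*
$$0<\ell(w)\le|\phi_w'(x)|\le C\ell(w)\qquad\text{and}\qquad|\phi_w(x)-\phi_w(y)|\le C\ell(w)|x-y|.$$

*Proof.* Fix $r\in(0,1]$ such that the closed $r$-neighbourhood of $X$ lies in $V$, and let $D=\max_X|\phi_w'|>0$. Follow the segment from $\phi_w(x)$ to $\phi_w(y)$, stopping if it leaves the open set $\phi_w(B(x,r))$. The preimage under $\phi_w$ is a path from $x$ to $y$ or to $\partial B(x,r)$. Its length is at least $\min(|x-y|,r)\ge r|x-y|/\sqrt d$. By (C3), its length is at most $KD^{-1}|\phi_w(x)-\phi_w(y)|$. Thus $D\le C\ell(w)$ with $C=K\sqrt d/r$.

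Since $X$ is convex, $\phi_w$ is $D$-Lipschitz on $X$. Finally, letting $y\to x$ in the definition of $\ell(w)$ gives $\ell(w)\le|\phi_w'(x)|$. ∎

By Lemma 1 and (2), we have $0<a(w)\le|\phi_w'(y)|e^{-S_wf(y)}\le Ce^{\varepsilon_n}a(w)$ for $w\in\Lambda^n$ and $y\in J$. Therefore
$$P(s)=\lim_{n\to\infty}\frac1n\log\sum_{w\in\Lambda^n}a(w)^s.\tag{3}$$
The limit exists in $(-\infty,+\infty]$ because these sums are supermultiplicative.

## 3. The upper bound

Let $t>s(f)$, and choose $s\in[0,t)$ with $P(s)\le0$. For $n\ge1$ and $w\in\Lambda^n$, put
$$E_w=\{x\in J^*\cap\phi_w(J):\ |T^nx-x|<e^{-S_nf(x)}\}.$$
If $x,y\in E_w$, then (2) and (C1) give
$$|T^nx-T^ny|\le2e^{\varepsilon_n-F(w)}+|x-y|\le2e^{\varepsilon_n-F(w)}+\rho\,|T^nx-T^ny|.$$
Since $|x-y|\le C\ell(w)|T^nx-T^ny|$, it follows that $\operatorname{diam}E_w\le2C(1-\rho)^{-1}e^{\varepsilon_n}a(w)$. By (1) and (3),
$$\sum_{w\in\Lambda^n}(\operatorname{diam}E_w)^t\le e^{o(n)}\rho^{(t-s)n}\sum_{w\in\Lambda^n}a(w)^s\le e^{o(n)}\rho^{(t-s)n}.$$
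The right side is summable in $n$, and for every $N$ the sets $E_w$ with $|w|\ge N$ cover $R(f)$. So $\mathcal H^t(R(f))=0$, and $\dim_{\mathrm H}R(f)\le s(f)$.

## 4. Separated blocks and forced returns

**Lemma 2.** *There is a word $u$ such that, for every word $w$, all codings of all points of $\phi_{wu}(J)$ begin with $w$.*

*Proof.* For $y\in X$, let $\theta(y)$ be the Lebesgue density of $U$ at $y$. Thus $\theta(y)=2^{-k}$, where $k$ is the number of coordinates of $y$ equal to $0$ or $1$. A $C^1$ diffeomorphism whose derivative is a similarity preserves densities, so $\phi_w(U)$ has density $\theta(y)$ at $\phi_w(y)$.

Choose $z\in J$ maximizing $\theta$ on $J$. All points of $X$ close enough to $z$ satisfy $\theta\ge\theta(z)$. So if $u$ is a long enough prefix of a coding of $z$, then $\theta=\theta(z)$ on $\phi_u(J)$.

Let $x=\phi_w(y)$ with $y\in\phi_u(J)$. Suppose that also $x=\phi_v(y')$, where $y'\in J$, $|v|=|w|$ and $v\ne w$. By (C2), $\phi_w(U)$ and $\phi_v(U)$ are disjoint subsets of $U$. Hence
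$$\theta(x)\ge\theta(y)+\theta(y')>\theta(z),$$
which is impossible because $x\in J$. ∎

From now on fix $s$ with $0<s<s(f)$. Then $P(s)>0$, so by (1) and (3),
$$\sum_{w\in\Lambda^m}a(wu)^s\ge a(u)^s\sum_{w\in\Lambda^m}a(w)^s\longrightarrow\infty\qquad(m\to\infty).$$
We may therefore fix $m\ge1$ and a *finite* set $\mathcal B\subset\{wu:w\in\Lambda^m\}$ such that
$$\sum_{b\in\mathcal B}a(b)^s\ge2.\tag{4}$$
Call its elements *blocks*, and let $\mathcal B^*$ be the set of finite concatenations of blocks, including the empty word. Lengths are still counted in letters of $\Lambda$. Put $Y=\pi(\mathcal B^{\mathbb N})$ and $Y_w=\phi_w(Y)$.

A sequence in $\mathcal B^{\mathbb N}$ has arbitrarily long prefixes ending in $u$. By Lemma 2, it is the only coding of its point. So $Y\subset J^*$, and the compact sets $Y_b$ $(b\in\mathcal B)$ are pairwise disjoint. Let $\delta>0$ be the least distance between two of them. By the definition of $\ell$,
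$$\operatorname{dist}(Y_{wb},Y_{wb'})\ge\delta\,\ell(w)\qquad(w\in\mathcal B^*,\ b\ne b'\in\mathcal B).\tag{5}$$

**Lemma 3.** *There is $c>0$ such that every nonempty $w\in\mathcal B^*$ has an extension $\widehat w\in\mathcal B^*$ with*
$$Y_{\widehat w}\subset E_w\qquad\text{and}\qquad\ell(\widehat w)\ge c\,a(w).$$

*Proof.* Let $v\in\mathcal B^*$ be the shortest prefix of $www\dots$ that consists of whole blocks and satisfies $C\sqrt d\,\ell(v)<e^{-F(w)}$. It exists by (1), and it is nonempty because $C\sqrt d\ge1\ge e^{-F(w)}$. Removing its last block violates the inequality, so (1) gives
$$\ell(v)\ge c\,e^{-F(w)},\qquad\text{where } c=\frac{\min_{b\in\mathcal B}\ell(b)}{C\sqrt d}.$$
Put $\widehat w=wv$. Then $\ell(\widehat w)\ge\ell(w)\ell(v)\ge c\,a(w)$.

Both $v$ and $wv$ are prefixes of $www\dots$, so $wv$ begins with $v$. If $x\in Y_{wv}$ and $n=|w|$, then $x$ and $T^nx$ therefore both lie in $\phi_v(X)$. By Lemma 1 and (2),
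$$|T^nx-x|\le C\sqrt d\,\ell(v)<e^{-F(w)}\le e^{-S_nf(x)}.$$
Thus $x\in E_w$. ∎

## 5. The lower bound

Let $(D_i)$ be any countable family of balls whose diameters $r_i>0$ satisfy $\sum_ir_i^s<\delta^s$. We find a point of $R(f)$ outside all of them.

For $w\in\mathcal B^*$, put
$$M(w)=\sum_{i:\ D_i\cap Y_w\ne\emptyset}r_i^s.$$
Appending blocks to $w$ cannot increase $M(w)$. Call $w$ *light* if $M(w)<(\delta\,\ell(w))^s$. The empty word is light.

**The greedy step.** Let $w$ be light. Every $D_i$ meeting $Y_w$ has diameter less than $\delta\,\ell(w)$, so by (5) it meets at most one of the subsets $Y_{wb}$. Therefore
$$\sum_{b\in\mathcal B}M(wb)\le M(w).$$
By (4), some block $b$ satisfies $M(wb)\le\frac12a(b)^sM(w)$. Append this block. By (1),
$$\frac{M(wb)}{\ell(wb)^s}\le\frac12\,\frac{M(w)}{\ell(w)^s}\qquad\text{and}\qquad\frac{M(wb)}{a(wb)^s}\le\frac12\,\frac{M(w)}{a(w)^s}.\tag{6}$$

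**One round.** Start from any light word. By the first inequality in (6), the greedy step preserves lightness, so it can be repeated. By the second, after finitely many steps (take at least one) we reach a word $w$ with $M(w)<(\delta c\,a(w))^s$. Now pass to $\widehat w$. This word is again light, since Lemma 3 gives
$$M(\widehat w)\le M(w)<(\delta c\,a(w))^s\le(\delta\,\ell(\widehat w))^s.$$

**The point.** Start from the empty word and perform infinitely many rounds. The resulting sequence of blocks codes a point $x\in Y\subset J^*$. Each round gives $x\in Y_{\widehat w}\subset E_w$ for a new, longer word $w$. Hence $x\in R(f)$.

If $x$ lay in some $D_i$, then every light prefix $w$ of its coding would satisfy
$$r_i^s\le M(w)<(\delta\rho^{|w|})^s.$$
There are arbitrarily long light prefixes, so this contradicts $r_i>0$.

Thus no such family of balls covers $R(f)$, and so $\mathcal H^s(R(f))>0$. As $s\in(0,s(f))$ was arbitrary, $\dim_{\mathrm H}R(f)\ge s(f)$. Together with Section 3, this proves the Theorem. ∎
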